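\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,lmodern}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\SM}{\mathbf{SM}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Prop}{\mathbf{Prop}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
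\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Algebras over a prop in spectra]{Algebras over a prop in spectra and other monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strict algebras over a cofibrant prop with non-empty inputs present the $\infty$-category of homotopy coherent algebras, in any monoidal model category over a suitable base whose objects are all fibrant. This applies to the spectra of Elmendorf, Kriz, Mandell and May, and to chain complexes over any commutative ring. One auxiliary color removes the condition on inputs, so that Frobenius algebras and topological field theories are covered. Every small symmetric monoidal $\infty$-category has a point-set model with the same property. We also show that the statement is false for symmetric spectra and for orthogonal spectra.

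\textit{AMS}: 18M85; 18N40; 18N70; 55P42; 55U35.
\end{abstract}

\maketitle

\section*{Introduction}

Props describe algebraic structures whose operations have several inputs and several outputs. The standard examples are coalgebras, associative and Lie bialgebras, Frobenius algebras and topological conformal field theories.

There are two ways to do homotopy theory with such a structure. One can take the strict algebras in a model category $\E$, with their strict morphisms, and invert the weak equivalences. One can also pass first to the $\infty$-category $\bE$ of $\E$, and take the symmetric monoidal functors from the prop to $\bE$. For operads the two procedures agree under mild hypotheses, and the proof compares free algebras (see \cite{HA,Hin,Hau}). Over a prop there are in general neither free algebras nor a model category of algebras.

Yalin showed in \cite{Y1} how to work without them in chain complexes over a field. He built functorial path objects of algebras, and deduced that the classifying space of algebras does not depend on the choice of a cofibrant resolution. He later treated simplicial localizations \cite{Y2} and compared classifying spaces with moduli spaces \cite{Y3}. Hoffbeck, Leray and Vallette described the homotopy category of algebras over the cobar construction of a coproperad in characteristic zero \cite{HLV}.

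The closest result to ours is due to Petersen, Roca i Lucio and Yalin \cite{PRY}. They proved that the two procedures agree for coalgebras over a cofibrant dg operad over a field, as conjectured by Le Grignou and Lejay \cite{LL}. They expect versions over any ring and outside the differential graded setting. For spectra, the known result is negative: P\'eroux and Shipley showed that strictly counital coalgebras in the usual categories of spectra are cocommutative \cite{PS}.

The purpose of this article is to compare the two procedures for general props, without assuming that $\E$ is additive. Our props live in a base category $\C$, for instance topological spaces, or chain complexes or simplicial modules over a commutative ring. We call a symmetric monoidal model category $\E$ over $\C$ \emph{fibrant} if all its objects are fibrant (see Definition \ref{def:E}). We write $(\E^c)^P$ for the category of $P$-algebras with cofibrant underlying objects, and $\iota P$ for the enriched symmetric monoidal $\infty$-category associated to $P$.

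\begin{thm}\label{thm:main}
Let $\E$ be a fibrant monoidal model category over $\C$, and let $P$ be a cofibrant colored prop in $\C$ with non-empty inputs. The canonical functor
\[
(\E^c)^P[w^{-1}]\longrightarrow\Fun^{\otimes}(\iota P,\bE)
\]
is an equivalence of $\infty$-categories. It identifies the classifying space $\N w(\E^c)^P$ with the space of symmetric monoidal functors $\iota P\to\bE$.
\end{thm}

The $S$-modules of \cite{EKMM} are fibrant in this sense. So $A_\infty$-coalgebras, $E_n$-coalgebras and homotopy bialgebras in spectra have point-set models in a classical category of spectra. The theorem also gives models for $E_n$-coalgebras in the derived $\infty$-category of any commutative ring (Corollary \ref{cor:coalg}).

Counits are allowed in Theorem \ref{thm:main}, but units are not. Some restriction is necessary (Remark \ref{rem:scalars}). It disappears if the operations without inputs are defined on a resolution of the tensor unit.

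\begin{thm}\label{thm:unit}
Let $\bA$ be a small enriched symmetric monoidal $\infty$-category, generated under tensor products by a set $S$ of objects. There is a cofibrant prop $P$ with non-empty inputs and colors $S\sqcup\{u\}$, and an operation $\varepsilon:u\to\emptyset$ of $P$, with the following property. For every fibrant monoidal model category $\E$, the algebras $X\in(\E^c)^P$ for which $\varepsilon:X_u\to1$ is a weak equivalence form a category whose localization is $\Fun^{\otimes}(\bA,\bE)$.
\end{thm}

When $\bA$ comes from an arbitrary prop $Q$, such as the Frobenius prop or the Segal prop, $P$ is any cofibrant resolution of an explicit prop $Q^u$. There is no assumption on the characteristic.

The target can be arbitrary too, provided that we choose its model.

\begin{thm}\label{thm:target}
Let $\bA$ be a small enriched symmetric monoidal $\infty$-category. There is a fibrant monoidal model category $\E$, and a full subcategory $\E_0\subset\E^c$ closed under binary tensor products and weak equivalences, such that
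\[
(\E_0)^P[w^{-1}]\simeq\Fun^{\otimes}(\iota P,\bA)
\]
for every cofibrant colored prop $P$ with non-empty inputs.
\end{thm}

The choice of the model matters.

\begin{thm}\label{thm:diagram}
Let $X$ be a cofibrant symmetric or orthogonal spectrum. No map $X\to X\wedge X$ makes $H_*(X;\Q)$ isomorphic to the coalgebra dual to $\Q[\mathbb Z/3]$. Hence the conclusion of Theorem \ref{thm:main} fails in these categories for coalgebras over any cofibrant $E_n$-operad, $1\le n\le\infty$.
\end{thm}

Thus the extension expected in \cite{PRY} holds over every ring and in $S$-modules. It fails, for coalgebras with cofibrant underlying object, under the hypotheses proposed there as an example, since symmetric spectra satisfy them. Theorems \ref{thm:main} and \ref{thm:diagram} also address the question of invariance under monoidal Quillen equivalences raised in \cite[Remark 2.3]{Y1} (see Section 5).

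Several ideas below have earlier sources. Lifting structures along maps of endomorphism props is Fresse's method \cite{Fre}. Making such a lifting functorial by performing it once on the prop is the main idea of \cite{Y1}. The bisimplicial argument of Section 2.6 goes back to Rezk \cite{Rez} and was used for dg props in \cite{Y3}. The use of cylinders in Section 2.5 follows Waldhausen \cite{Wal}. Lemma \ref{lem:discrete} is close to the description of $\infty$-properads by graphs in \cite{CH,BS}, and we prove it directly.

The new step is the construction of functorial mapping cylinders of $P$-algebras. Yalin's construction uses that tensor products of surjections are surjections, and this has no analogue for smash products of fibrations. We obtain the structure on a cylinder from the comparison with symmetric monoidal functors, and we arrange the proof so that the projection of the cylinder need not be a morphism of algebras.

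\medskip
\textit{Organization}: Section 1 fixes the setting and states the results that we quote. Theorem \ref{thm:main} is proved in Section 2, which starts with an outline. Section 3 contains the proofs of Theorems \ref{thm:unit} and \ref{thm:target}, and Section 4 that of Theorem \ref{thm:diagram}.

\section{Recollections and general results}

Nerves of large categories are formed in a larger universe.

\subsection{Monoidal model categories over a base category}

A \emph{base category} $\C$ is either the category $Top$ of compactly generated weak Hausdorff spaces with the Quillen model structure, or a combinatorial symmetric monoidal model category with the following three properties: the unit is cofibrant, every object is fibrant, and the generating cofibrations have cofibrant domains. Unbounded chain complexes $Ch_\K$ and simplicial modules over a commutative ring $\K$ are examples.

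\begin{defn}\label{def:E}
A \emph{fibrant monoidal model category} over $\C$ is a closed symmetric monoidal $\C$-category $\E$, tensored and cotensored over $\C$, with a model structure such that:
\begin{enumerate}
\item the pushout-product axiom holds for the internal tensor product and for the tensoring over $\C$;
\item every object is fibrant;
\item the unit $1$ is cofibrant.
\end{enumerate}
When $\C=Top$, we replace (3) by the usual unit axiom: for a cofibrant replacement $1^c\to1$, the map $X\otimes1^c\to X$ is a weak equivalence whenever $X$ is cofibrant.
\end{defn}

We write $\Hom$ for the hom-objects in $\C$, and $\Mor$ for sets of morphisms.

\medskip
\textbf{Examples.} (1) The base category itself, pointed spaces, and dg modules over a commutative dg algebra.

(2) The $S$-modules of \cite{EKMM}, and the modules over a commutative $S$-algebra, over the base $Top$.

(3) The category $\widehat Q$ of enriched presheaves on a small symmetric monoidal $\C$-category $Q$, with Day convolution. The projective model structure exists by Quillen's path object argument. The pushout-product axiom holds on generators, since tensor products of representables are representable. A symmetric monoidal $\C$-functor $A:Q\to\E$ extends to a symmetric monoidal $\C$-functor $\widehat Q\to\E$ which preserves colimits and tensors, and this extension is functorial in $A$ \cite{IK}.

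(4) The category $\E^{[n]}$ of strings of $n$ arrows, with the pointwise tensor product and the projective model structure. Its cofibrant objects are the strings of cofibrations between cofibrant objects. Let $F_j$ be the left adjoint to evaluation at $j$. Every cofibration is a finite composite of pushouts of maps $F_j(i)$, with $i$ a cofibration of $\E$. The pushout-product axiom follows from $F_j(X)\otimes F_l(Y)=F_{\max(j,l)}(X\otimes Y)$.

\medskip
Fix a factorization $1\sqcup1\rightarrowtail I\stackrel{\sim}{\to}1$ in $\C$. The mapping cylinder of $f:X\to Y$ is $\Cyl(f)=(X\otimes I)\sqcup_XY$. It has a front inclusion from $X$, a back inclusion from $Y$, and a projection to $Y$. We use the following standard facts.

\begin{lem}\label{lem:cyl}
Assume that all objects are cofibrant.
\begin{enumerate}
\item The map $X\sqcup Y\to\Cyl(f)$ is a cofibration. The back inclusion and the projection are weak equivalences.
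\item If a morphism of arrows $f\to f'$ consists of two cofibrations, or of two weak equivalences, then so is $\Cyl(f)\to\Cyl(f')$.
\end{enumerate}
\end{lem}

For cofibrations in (2), the map is a pushout of $Y\to Y'$ followed by a pushout of $(X\otimes I)\sqcup_XX'\to X'\otimes I$.

\subsection{The semi-model category of props}

Let $S$ be a set of colors. A \emph{prop} is a strict symmetric monoidal $\C$-category $P$ whose monoid of objects is the set of words in $S$. It has \emph{non-empty inputs} if $P(\emptyset;\emptyset)$ is the unit of $\C$ and $P(\emptyset;b)$ is initial for $b\ne\emptyset$. Unless we say otherwise, props have non-empty inputs. A \emph{profile} is a pair of words $(a;b)$ with $a\neq\emptyset$. We write $\Sigma$ for the initial prop.

For an $S$-family $X$ of objects of $\E$ and a word $a$, let $X^a$ be the corresponding tensor product. The prop $\End_X$ is given on profiles by $\End_X(a;b)=\Hom(X^a,X^b)$. A $P$-algebra structure on $X$ is a morphism $P\to\End_X$. Algebras are the same as symmetric monoidal $\C$-functors $P\to\E$, and their morphisms are the monoidal transformations. Weak equivalences and cofibrations of algebras are defined color by color in $\E$. A $J$-diagram of $P$-algebras is a $P$-algebra in $\E^J$.

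Let $\Gamma$ be a set of generators, each with a profile $(a_g;b_g)$. A \emph{$\Gamma$-graph} is a finite directed graph without directed cycles, with input and output legs. Its edges are colored by $S$. Its vertices are labelled by $\Gamma$, and the incoming and outgoing edges of each vertex are ordered so as to match the profile of its label. Edges which meet no vertex are allowed.

Every vertex can be reached from an input leg. So \emph{an automorphism of a $\Gamma$-graph which fixes the input legs is trivial}. The free prop on a family $(M_g)_{g\in\Gamma}$ of objects of $\C$ is therefore
\begin{equation}\label{eq:free}
F(M)(a;b)=\coprod_G\ \bigotimes_{v\in G}M_v ,
\end{equation}
where $G$ runs over the isomorphism classes of $\Gamma$-graphs with ordered legs of profile $(a;b)$ (see \cite{JS} and \cite[Appendix A]{Fre}).

For the same reason, props are the algebras over an operad in sets, colored by the profiles, on which the symmetric groups act freely. The general theory of algebras over $\Sigma$-cofibrant operads gives the following statement, in which $\bC$ denotes the presentably symmetric monoidal $\infty$-category of $\C$.

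\begin{thm}[{\cite[Theorem 4.9]{Fre}, \cite{WY1}, \cite{Hau}, \cite[Section 7]{WY2}}]\label{thm:semi}
Props form a semi-model category, with weak equivalences and fibrations defined profile by profile. Its localization $\Prop$ is presentable. The forgetful functor $\Prop\to\prod_{(a;b)}\bC$ is conservative and preserves sifted colimits, and its left adjoint is the derived functor of $F$.
\end{thm}

In a semi-model category, the axioms involving acyclic cofibrations are required only for cofibrant domains. We use them only in that case. Every prop is fibrant. A cofibrant prop $P$ has a cosimplicial resolution $P^\bullet$ with $P^0=P$. The Kan complex $\Mor(P^\bullet,E)$ is the mapping space from $P$ to $E$ in $\Prop$, and it takes fibrations in the variable $E$ to Kan fibrations.

\subsection{Homotopy coherent algebras}

Let $\Cat^{\bC}$ be the $\infty$-category of $\bC$-enriched $\infty$-categories \cite{GH}, and let $\SM$ be the $\infty$-category of commutative algebras in $\Cat^{\bC}$. For $\C=Top$ these are the usual $\infty$-categories and symmetric monoidal $\infty$-categories. We use the following standard properties.

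\begin{enumerate}
\item[(A1)] $\Cat^{\bC}$ is presentably symmetric monoidal. Its equivalences are the fully faithful and essentially surjective functors. A symmetric monoidal colimit-preserving functor $\bC\to\bC'$ induces such a functor $\Cat^{\bC}\to\Cat^{\bC'}$, which acts on hom-objects by the given functor.
\item[(A2)] The localization $\C\to\bC$ is lax symmetric monoidal \cite[Appendix A]{NS}. So a symmetric monoidal $\C$-category $M$ defines an object $\iota M$ of $\SM$ with the same hom-objects.
\item[(A3)] Let $\bA_\bullet$ be a simplicial object of $\Cat^{\bC}$ with compatible essentially surjective functors from a fixed space. Then this space also maps essentially surjectively to $|\bA_\bullet|$, and $|\bA_\bullet|(x,y)\simeq|\bA_\bullet(x,y)|$. Indeed, sifted colimits of categorical algebras with a fixed space of objects are computed on hom-objects, and completion does not change hom-objects.
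\item[(A4)] $\SM$ is cotensored over $\infty$-categories. For a finite poset $J$, the hom-objects of $\bA^J$ are the homotopy ends of those of $\bA$. There is a natural comparison functor $\iota(M^J)\to(\iota M)^J$.
\end{enumerate}

Let $\E^\flat\subset\E$ be the full subcategory formed by the cofibrant objects and the unit. If the unit is cofibrant, we put $\bE=\iota\E^\flat$. Otherwise $\C=Top$, and $\bE$ is the symmetric monoidal localization of $\iota\E^\flat$ at the weak equivalences \cite[Proposition 4.1.7.4]{HA}. In that case $-\otimes1^c$ is a coreflection onto $\iota\E^c$, so that $\iota\E^c\simeq\bE$.

In both cases $\bE$ is the usual symmetric monoidal $\infty$-category of $\E$. The map $\Hom(X,Y)\to\bE(X,Y)$ is an equivalence when $X$ is cofibrant and $Y\in\E^\flat$. By (A4), the same holds for $\E^J$ and $\bE^J$ when $X$ is projectively cofibrant.

\begin{defn}
For $\bA,\bA'\in\SM$, the $\infty$-category $\Fun^\otimes(\bA,\bA')$ is the one represented by the complete Segal space $[n]\mapsto\Map_{\SM}(\bA,\bA'^{[n]})$. The \emph{homotopy coherent $P$-algebras} are the objects of $\Fun^\otimes(\iota P,\bE)$.
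\end{defn}

A morphism of homotopy coherent algebras is an equivalence if and only if it is one on each color, since the colors generate $\iota P$ under tensor products. By (A2) and (A4), a $J$-diagram in $(\E^c)^P$ gives a point of $\Map(\iota P,\bE^J)$, naturally in $P$ and $J$. We denote this construction by $\Theta$. It defines the functor of Theorem \ref{thm:main}, as well as maps
\begin{equation}\label{eq:theta}
\Theta_n:\N w\Fun([n],(\E^c)^P)\longrightarrow\Map(\iota P,\bE^{[n]}).
\end{equation}
For $P=\Sigma$, the target is the space of $S$-families of objects of $\bE^{[n]}$. In this case $\Theta_n$ is a weak equivalence, by the description of the localization of a model category and of its diagram categories (\cite{DK}, \cite[Chapter 7]{Cis}).

\section{The classifying space of algebras}

\subsection{Statement of the result and outline of the proof}

The sources of the maps \eqref{eq:theta} form the Rezk nerve of the relative category $(\E^c)^P$. The $\infty$-category associated to a Rezk nerve is the localization \cite{MG}. So Theorem \ref{thm:main} follows from the next statement.

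\begin{thm}\label{thm:rezk}
If $P$ is cofibrant, then $\Theta_n$ is a weak equivalence for every $n$.
\end{thm}

Our argument has three steps.

\textbf{Step 1.} We show that a free prop is also free as a symmetric monoidal $\infty$-category (Section 2.2). It follows that the moduli space of strict structures on a suitably cofibrant diagram is the space of coherent structures on that diagram (Section 2.3).

\textbf{Step 2.} We apply this to the mapping cylinder of the universal morphism of $P$-algebras. This gives functorial mapping cylinders (Section 2.4).

\textbf{Step 3.} The cylinders allow us to replace all morphisms by cofibrations, and $P$ by $P^\bullet$ (Section 2.5). Step 1 then identifies the classifying space (Section 2.6).

\subsection{Free props}

\begin{lem}\label{lem:discrete}
Let $F(\Gamma)$ be the free prop in sets on $\Gamma$. Its nerve is the symmetric monoidal $\infty$-category freely generated by the objects $S$ and by one morphism $a_g\to b_g$ for each $g\in\Gamma$.
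\end{lem}

\begin{proof}
Let $B_k$ be the groupoid of $\Gamma$-graphs with unordered legs, equipped with a level function from the vertices to $\{1,\dots,k\}$ which is weakly increasing along edges. Cutting between levels identifies $B_k$ with the groupoid of strings of $k$ morphisms of $F(\Gamma)$. Here we use that automorphisms fixing the legs are trivial. So $B_\bullet$ is the complete Segal space of $F(\Gamma)$. It is a commutative monoid in simplicial spaces under disjoint union.

Let $A_\bullet\subset B_\bullet$ consist of the graphs in which no edge joins two vertices. Then $A_k$ is the free commutative monoid in spaces on the set $S\sqcup(\Gamma\times\{1,\dots,k\})$. The simplicial set $\Delta^1$ has exactly $k$ simplices of dimension $k$ outside its boundary. Hence
\[
A_\bullet\simeq\Sym(S)\sqcup_{\Sym(\Gamma\times\partial\Delta^1)}\Sym(\Gamma\times\Delta^1)
\]
as commutative monoids in simplicial spaces. Let $L$ be the localization functor from simplicial spaces to $\infty$-categories. It preserves colimits and finite products, so $LA_\bullet$ is the free object of the statement. It remains to prove that $LA_\bullet\to LB_\bullet$ is an equivalence.

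Let $B^{(r)}\subset B_\bullet$ be the union of $A_\bullet$ and of the graphs with at most $r$ vertices. Thus $B^{(0)}=A_\bullet$. For a graph $G$, let $J(G)$ be the poset of those sets of vertices which are closed under predecessors. A chain $V_0\subset\dots\subset V_k$ in $J(G)$ defines a point of $B_k$: take the part of $G$ between the cuts $V_0$ and $V_k$, and put $V_j\setminus V_{j-1}$ at level $j$. The chains which start at $\emptyset$ and end at the set of all vertices correspond to the level functions on $G$. The other chains form a simplicial subset $\partial J(G)\subset\N J(G)$, and they give graphs with fewer vertices. So, in each simplicial degree, $B^{(r)}$ is the pushout of $B^{(r-1)}$ along
\[
\coprod_G\big(\partial J(G)\to\N J(G)\big)_{h\mathrm{Aut}(G)} .
\]
Here $G$ runs over the isomorphism classes of graphs with $r$ vertices in which some edge joins two vertices. It suffices to show that $\partial J(G)\to\N J(G)$ is inner anodyne for such a graph.

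Let $K$ be the nerve of $J(G)$ with its least and greatest elements removed. The set $V_{\min}$ of minimal vertices is non-empty, and it does not contain all vertices. The inclusions $V\supset V\cap V_{\min}\subset V_{\min}$ therefore contract $K$.

For a simplicial set $T$, put $\sigma T=\Delta^0\star T\star\Delta^0$ and $\partial\sigma T=(\Delta^0\star T)\cup(T\star\Delta^0)$. Our map is $\partial\sigma K\to\sigma K$. A monomorphism $T\to T'$ induces a map $\partial\sigma T'\cup\sigma T\to\sigma T'$. For the horn $\Lambda^m_i\to\Delta^m$ this is the inner horn $\Lambda^{m+2}_{i+1}\to\Delta^{m+2}$. So anodyne maps induce inner anodyne maps. Apply this to a vertex $\Delta^0\to K$, which is anodyne. Finally $\partial\sigma K\to\partial\sigma K\cup\sigma\Delta^0$ is a pushout of $\Lambda^2_1\to\Delta^2$. This proves the claim.
\end{proof}

An object of $\SM_{\iota\Sigma/}$ is a symmetric monoidal $\infty$-category $\bA$ with an $S$-family $X$ of objects. Let $U(\bA,X)$ be the family of the objects $\bA(X^a,X^b)$, indexed by the profiles. The functor $U$ has a left adjoint $\bF$.

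\begin{lem}\label{lem:enriched}
For a family $M$ of cofibrant objects of $\C$, indexed by the profiles, the canonical functor $\bF(M)\to\iota F(M)$ is an equivalence.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of profiles. The category $\bF(M)$ is the pushout in $\SM$ which attaches to $\iota\Sigma$, for each $g$, the category with two objects and hom-object $M_g$ between them. Its objects are equivalent to words. By (A1), its formation commutes with symmetric monoidal colimit-preserving changes of enrichment.

For each $\Gamma$-graph $G$ with ordered legs, choose an expression of $G$ as a composite of permutations and of generators tensored with identities. Composing along these expressions gives a map
\[
\mu:\coprod_G\bigotimes_{v\in G}M_v\longrightarrow\bF(M)(a,b).
\]
It is defined over any presentably symmetric monoidal base, and it is compatible with changes of enrichment.

We claim that $\mu$ is an equivalence. It suffices to treat the universal case. There the base is the $\infty$-category of spaces over the free commutative monoid on $\Gamma$, with Day convolution, and $M_g$ is the generator $g$. The total space functor from this base to spaces is symmetric monoidal, preserves colimits and is conservative. It takes every $M_g$ to a point. It takes $\mu$ to the map from the set of graphs to a mapping space of the free symmetric monoidal $\infty$-category on $\Gamma$. This map is an equivalence by Lemma \ref{lem:discrete}, which proves the claim.

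The composite of $\mu$ with $\bF(M)(a,b)\to F(M)(a;b)$ is the equivalence \eqref{eq:free}. So our functor is fully faithful. It is also essentially surjective.
\end{proof}

\subsection{Moduli spaces of algebra structures}

The functor $\iota$ inverts the weak equivalences of props. It thus induces a functor $\iota:\Prop\to\SM_{\iota\Sigma/}$, and $U\iota$ is the forgetful functor.

\begin{prop}\label{prop:props}
\begin{enumerate}
\item If a morphism $\bA\to\bA'$ under $\iota\Sigma$ induces an equivalence on $U$, then it induces an equivalence on $\Map_{\iota\Sigma/}(\iota P,-)$ for every prop $P$.
\item The functor $\iota$ is fully faithful.
\item For every small $\bA$ under $\iota\Sigma$, there are a prop $E$ and a morphism $\iota E\to\bA$ under $\iota\Sigma$ which induces an equivalence on $U$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:semi}, geometric realizations in $\Prop$ are computed profile by profile, and each prop is the realization of its bar resolution by free props. Realizations in $\SM_{\iota\Sigma/}$ are computed in $\Cat^{\bC}$. So $\iota$ preserves realizations by (A3).

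Hence (1) and the full faithfulness in (2) can be tested on a free source $P=F(M)$. By Lemma \ref{lem:enriched} we have $\Map_{\iota\Sigma/}(\iota F(M),\bA)\simeq\Map(M,U\bA)$, and both assertions follow.

The functor $\iota$ preserves coproducts of free props, because $\iota F\simeq\bF$ is a left adjoint. Using bar resolutions, we see that it preserves all coproducts, and therefore all colimits. So it has a right adjoint. Let $E$ be the value of this adjoint on $\bA$. Passing to right adjoints in $\iota F\simeq\bF$ shows that the counit induces an equivalence on $U$.
\end{proof}

\begin{cor}\label{cor:moduli}
Let $P$ be cofibrant, let $J$ be a finite poset, and let $X$ be an $S$-family of $J$-diagrams in $\E^c$. Suppose that $X^a$ is projectively cofibrant for every non-empty word $a$. Then $\Theta$ induces a weak equivalence from $\Mor(P^\bullet,\End_X)$ to the homotopy fiber over $X$ of
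\[
\Map(\iota P,\bE^J)\longrightarrow\Map(\iota\Sigma,\bE^J).
\]
It is compatible with restriction of diagrams.
\end{cor}

\begin{proof}
The morphism $\iota\End_X\to\bE^J$ induces an equivalence on $U$, by Section 1.3. The map in question is the composite
\[
\Map_{\Prop}(P,\End_X)\to\Map_{\iota\Sigma/}(\iota P,\iota\End_X)\to\Map_{\iota\Sigma/}(\iota P,\bE^J).
\]
Apply parts (2) and (1) of Proposition \ref{prop:props}.
\end{proof}

\subsection{The functorial mapping cylinder}

\begin{lem}\label{lem:lift}
Let $f:X\to Y$ be a morphism of $S$-families in $\E^c$, and let $D$ be the diagram $X\to\Cyl(f)\leftarrow Y$.
\begin{enumerate}
\item The restriction $\End_D\to\End_X\times\End_Y$ is a fibration of props.
\item If $P$ is cofibrant and $f$ is a morphism of $P$-algebras, then the structure map $P\to\End_X\times\End_Y$ lifts to $\End_D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z=\Cyl(f)$ and let $a$ be a non-empty word. The map $(X\sqcup Y)^a\to Z^a$ is a cofibration by the pushout-product axiom. Since $a$ is non-empty, $X^a$ and $Y^a$ are two distinct summands of $(X\sqcup Y)^a$, and the other summands are cofibrant. So $X^a\sqcup Y^a\to Z^a$ is a cofibration. In other words, $D^a$ is projectively cofibrant. In profile $(a;b)$, the map in (1) is a base change of
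\[
\Hom(Z^a,Z^b)\to\Hom(X^a\sqcup Y^a,Z^b).
\]
This is a fibration because $Z^b$ is fibrant.

For (2), let $J$ be the shape of $D$, and let $J_0\subset J$ consist of its two ends. Consider the map
\[
\Map(\iota P,\bE^J)\longrightarrow\Map(\iota P,\bE^{J_0})\times_{\Map(\iota\Sigma,\bE^{J_0})}\Map(\iota\Sigma,\bE^J).
\]
Let $x\in\Map(\iota P,\bE^{J_0})$ be the point defined by the algebras $X$ and $Y$. The diagram $D'=(X\to Y\leftarrow Y)$ is a diagram of $P$-algebras, so $(x,D')$ is in the image of this map. The projection $Z\to Y$ defines a weak equivalence $D\to D'$ of underlying diagrams, which is the identity on $J_0$. So $(x,D)$ lies in the same component as $(x,D')$, and the homotopy fiber over $(x,D)$ is non-empty.

By Corollary \ref{cor:moduli} for $J$ and $J_0$, this homotopy fiber is that of
\[
\Mor(P^\bullet,\End_D)\to\Mor(P^\bullet,\End_X\times\End_Y)
\]
over the given structure. This map is a Kan fibration by (1). So its strict fiber has a vertex, which is the required lift.
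\end{proof}

\begin{prop}\label{prop:cyl}
Let $P$ be cofibrant. One can equip the cylinders $\Cyl(f)$ of all morphisms $f$ of $P$-algebras in $\E$ with $P$-algebra structures in such a way that:
\begin{enumerate}
\item the front and back inclusions are morphisms of $P$-algebras;
\item a commutative square of $P$-algebras induces a morphism of $P$-algebras $\Cyl(f)\to\Cyl(f')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q$ be the prop with colors $S\times\{0,1\}$ whose algebras are the morphisms of $P$-algebras. It is generated by two copies of $P$ and by operations $(s,0)\to(s,1)$, subject to the relations which say that these form a morphism. The Yoneda embedding is a $Q$-algebra in $\widehat Q$. It is thus a morphism $f_0$ of $P$-algebras whose underlying objects are representable, hence cofibrant. Apply Lemma \ref{lem:lift} in $\widehat Q$, and fix the resulting structure on $\Cyl(f_0)$.

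A morphism $f$ of $P$-algebras in $\E$ extends to a symmetric monoidal $\C$-functor $\widehat Q\to\E$ which preserves colimits and tensors. This functor takes $f_0$ to $f$ and $\Cyl(f_0)$ to $\Cyl(f)$. It therefore defines a structure on $\Cyl(f)$ which satisfies (1). A commutative square gives a monoidal transformation between the two extensions, and this proves (2).
\end{proof}

We do not claim that the projection $\Cyl(f)\to Y$ is a morphism of $P$-algebras.

\subsection{Three comparisons of classifying spaces}

\begin{lem}\label{lem:invariance}
An acyclic cofibration $\varphi:P\to P'$ between cofibrant props induces a homotopy equivalence $\N w(\E^c)^{P'}\to\N w(\E^c)^P$.
\end{lem}

\begin{proof}
Since $P$ is fibrant, $\varphi$ has a retraction $s$. Then $\varphi^*s^*$ is the identity.

Let $X$ be the Yoneda algebra in $\widehat{P'}$, so that $\End_X=P'$. Let $D$ be the diagram $X\to X\otimes I\leftarrow X$. Apply Lemma \ref{lem:lift} to the identity of $\varphi^*X$. It shows that $\End_D\to P'\times P'$ is a fibration, and that $(\varphi,\varphi)$ lifts to $\End_D$. Now $(\varphi,\varphi)=(\mathrm{id},\varphi s)\circ\varphi$, and $\varphi$ is an acyclic cofibration. So $(\mathrm{id},\varphi s)$ lifts to a morphism $P'\to\End_D$.

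As in the previous proof, we transport this structure along the extension $\widehat{P'}\to\E$ of a $P'$-algebra $A$. We obtain weak equivalences of $P'$-algebras
\[
A\longrightarrow A\otimes I\longleftarrow s^*\varphi^*A,
\]
natural in $A\in(\E^c)^{P'}$. So $\N(s^*\varphi^*)$ is homotopic to the identity.
\end{proof}

Let $c(\E^c)^P\subset w(\E^c)^P$ be the subcategory of acyclic cofibrations.

\begin{lem}\label{lem:cof}
If $P$ is cofibrant, then $\N c(\E^c)^P\to\N w(\E^c)^P$ is a weak equivalence.
\end{lem}

\begin{proof}
Write $c$ and $w$ for the two categories. Let $D_{p,q}$ be the set of functors $[p]\times[q]\to w$ whose arrows in the direction of $[p]$ lie in $c$.

For fixed $p$, the simplicial set $D_{p,\bullet}$ is the nerve of the category of strings $A_0\to\dots\to A_p$ in $c$, with pointwise weak equivalences as morphisms. There is a natural map from the constant string on $A_0$ to $A_\bullet$. So the inclusion $\N w\to D_{p,\bullet}$ of the constant strings is a homotopy equivalence.

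For fixed $q$, the simplicial set $D_{\bullet,q}$ is the nerve of the category of strings $A_0\to\dots\to A_q$ in $w$, with pointwise acyclic cofibrations as morphisms. By Proposition \ref{prop:cyl} and Lemma \ref{lem:cyl}, we have a natural zigzag in this category
\[
(A_0)_j\longrightarrow\big(\Cyl(A_0\to A_j)\big)_j\longleftarrow(A_j)_j .
\]
So the inclusion $\N c\to D_{\bullet,q}$ of the constant strings is a homotopy equivalence.

Thus $\N c$ and $\N w$ both map by weak equivalences to the diagonal of $D$. Restriction along $[p]\to[p]\times[p]$ maps this diagonal to $\N w$. It induces the identity on $\N w$ and the inclusion on $\N c$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:strings}
If $P$ is cofibrant, then the inclusion
\[
w((\E^{[n]})^c)^P\subset w\Fun([n],(\E^c)^P)
\]
induces a homotopy equivalence of nerves.
\end{lem}

\begin{proof}
Let $W_i$ be the full subcategory of the right-hand side formed by the strings whose first $i$ arrows are cofibrations. We have to compare $W_n$ with $W_0$. For $A\in W_i$ and $i<n$, put
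\[
M(A)_j=\Cyl(A_{\min(i,j)}\to A_j),\qquad
T(A)_j=\begin{cases}A_j&\text{if }j\le i,\\ M(A)_j&\text{if }j>i.\end{cases}
\]
The arrow $T(A)_i\to T(A)_{i+1}$ is the front inclusion. By Proposition \ref{prop:cyl}, these are strings of $P$-algebras. By Lemma \ref{lem:cyl}, $T$ is a functor $W_i\to W_{i+1}$, and $M$ preserves both $W_i$ and $W_{i+1}$.

There are natural weak equivalences $A\to M(A)\leftarrow T(A)$. The first consists of back inclusions. The second consists of front inclusions for $j\le i$ and of identities for $j>i$. So $\N T$ is a homotopy inverse of $\N W_{i+1}\to\N W_i$.
\end{proof}

\subsection{Proof of the final result}

\begin{proof}[Proof of Theorem \ref{thm:rezk}]
Fix $n$. For a cofibrant prop $P'$, write $c(P')=c((\E^{[n]})^c)^{P'}$. By Lemma \ref{lem:strings}, and by Lemma \ref{lem:cof} applied to $\E^{[n]}$, the nerve $\N c(P')$ is weakly equivalent to the source of $\Theta_n$ for $P'$. Put
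\[
T=\Map(\iota P,\bE^{[n]}),\qquad T_0=\Map(\iota\Sigma,\bE^{[n]}).
\]
We know that $\N c(\Sigma)\to T_0$ is a weak equivalence. We must prove the same for $\N c(P)\to T$.

Consider the bisimplicial set
\[
Y_{p,q}=\N_p\,c(P^q)=\coprod_{X\in\N_pc(\Sigma)}\Mor(P^q,\End_X).
\]
Here $X$ is regarded as a family of $[n]\times[p]$-diagrams. The vertex maps $P\to P^q$ are acyclic cofibrations. By Lemma \ref{lem:invariance} applied to $\E^{[n]}$, and by Lemma \ref{lem:cof}, the degeneracies $Y_{\bullet,0}\to Y_{\bullet,q}$ are weak equivalences. So $\N c(P)\to|Y|$ is a weak equivalence.

The construction $\Theta$ gives maps $Y_{p,q}\to\Map(\iota P^q,\bE^{[n]\times[p]})$, natural in $p$ and $q$. They land in the components where the arrows in the direction of $[p]$ are equivalences. These components form a constant bisimplicial space with value $T$. We thus obtain a map of simplicial spaces
\[
|Y_{p,\bullet}|\longrightarrow\N_pc(\Sigma)\times_{T_0}T .
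\]

Each $X\in\N_pc(\Sigma)$ is cofibrant in $(\E^{[n]})^{[p]}$, and so are its tensor products $X^a$ for $a\ne\emptyset$. By Corollary \ref{cor:moduli}, our map is an equivalence on the fiber over $X$. It is therefore an equivalence for each $p$. Colimits of spaces are stable under base change, so
\[
\N c(P)\simeq|Y|\simeq|\N c(\Sigma)|\times_{T_0}T\simeq T .
\]
By construction, this composite is induced by $\Theta_n$.
\end{proof}

\begin{cor}\label{cor:coalg}
Let $O$ be a topological operad.
\begin{enumerate}
\item If $O$ is cofibrant, then the $O$-coalgebras in cofibrant $S$-modules present the $\infty$-category $\mathrm{Alg}_O(\mathrm{Sp}^{op})^{op}$ of coalgebra spectra.
\item Let $\K$ be a commutative ring, and let $O'$ be a cofibrant resolution of the dg operad $C_*(O;\K)$. The $O'$-coalgebras in cofibrant complexes present $\mathrm{Alg}_O(D(\K)^{op})^{op}$.
\end{enumerate}
\end{cor}

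\begin{proof}
The $O$-coalgebras are the algebras over the prop
\[
P_O(m;n)=\coprod_{f:\{1,\dots,n\}\to\{1,\dots,m\}}\ \bigotimes_{i=1}^mO(|f^{-1}(i)|),
\]
which has non-empty inputs. The functor $O\mapsto P_O$ is left adjoint to $P\mapsto P(1;-)$, so it preserves cofibrant objects. For a topological operad, $\iota P_O$ is the opposite of the symmetric monoidal envelope of $O$ \cite[Section 2.2.4]{HA}. This gives (1). In (2), the formula shows that $\iota P_{O'}$ is the $\K$-linearization of $\iota P_O$, and we conclude by adjunction.
\end{proof}

\section{Extension to props with units and to arbitrary targets}

\subsection{Operations without inputs}

\begin{rem}\label{rem:scalars}
The hypothesis on inputs cannot simply be dropped. Let $\K$ be a field of characteristic zero. Let $Q$ be the free dg prop on two generators $x$ and $dx$ of profile $(\emptyset;\emptyset)$, with $x$ in degree $0$. It is cofibrant and weakly equivalent to the initial prop. A $Q$-algebra is a complex together with a scalar, and morphisms preserve this scalar. So the classifying space of $Q$-algebras is a disjoint union of copies of that of complexes, indexed by $\K$. In particular, the characteristic zero statement of \cite[Theorem 0.1]{Y1} also needs a restriction on the profiles.
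\end{rem}

Let $Q$ be any prop with colors $S$, with no condition on inputs. For a word $a$ in $S\sqcup\{u\}$, let $\bar a$ be obtained by deleting the letters $u$. We define a prop $Q^u$ with non-empty inputs by
\[
Q^u(a;b)=Q(\bar a;\bar b)\qquad(a\neq\emptyset).
\]
It has an operation $\varepsilon:u\to\emptyset$, given by the identity of the empty word. An operation of $Q$ without inputs becomes an operation with input $u$.

\begin{proof}[Proof of Theorem \ref{thm:unit}]
Regard $\bA$ as an object under the initial prop with colors $S\sqcup\{u\}$, by sending $u$ to the unit. Proposition \ref{prop:props}(3) gives a cofibrant prop $P$ and a morphism $r:\iota P\to\bA$ which is an equivalence on all hom-objects with non-empty source. If $\bA=\iota Q$, we can take for $P$ any cofibrant resolution of $Q^u$. Choose $\varepsilon:u\to\emptyset$ in $P$ such that $r(\varepsilon)$ is homotopic to the identity.

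The restriction of $r$ to the non-empty words is an equivalence. Let $\ell:\bA\to\iota P$ be its inverse, so that $r\ell\simeq\mathrm{id}$. The functor $-\otimes u$ takes values in the non-empty words, and $r(-\otimes u)\simeq r$. Hence $\ell r\simeq-\otimes u$. The maps $x\otimes\varepsilon$ thus form a natural transformation $\ell r\to\mathrm{id}$, and $r$ inverts it.

It follows that, for any $\mathbf D\in\Cat^{\bC}$, precomposition with $r$ identifies $\Map(\bA,\mathbf D)$ with the components of $\Map(\iota P,\mathbf D)$ formed by the functors which invert all the maps $x\otimes\varepsilon$. The inverse is precomposition with $\ell$. In particular, $r$ is an epimorphism of $\Cat^{\bC}$.

Now let $\mathbf D\in\SM$. The free commutative algebra monad $\Sym$ on $\Cat^{\bC}$ preserves epimorphisms, because tensor products and colimits do. We have
\[
\Map_{\SM}(\bA,\mathbf D)\simeq\mathrm{Tot}\,\Map_{\Cat^{\bC}}(\Sym^{\circ\bullet}\bA,\mathbf D),
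\]
and likewise for $\iota P$. So $\Map_{\SM}(\bA,\mathbf D)\to\Map_{\SM}(\iota P,\mathbf D)$ is a limit of inclusions of components, and is itself such an inclusion.

If the underlying functor of $\iota P\to\mathbf D$ factors through $r$, then each composite $\Sym^{\circ k}\iota P\to\Sym^{\circ k}\mathbf D\to\mathbf D$ factors through $\Sym^{\circ k}\bA$. So the image consists exactly of the symmetric monoidal functors which invert all the maps $x\otimes\varepsilon$, that is, of those which invert $\varepsilon$.

Take $\mathbf D=\bE^{[n]}$ and apply Theorem \ref{thm:rezk}. The strings of algebras in which $\varepsilon$ is a weak equivalence form a union of components of the source of $\Theta_n$. This union corresponds to $\Map(\bA,\bE^{[n]})$. So the Rezk nerve of the category in the statement is levelwise equivalent to the complete Segal space of $\Fun^\otimes(\bA,\bE)$.
\end{proof}

\subsection{Arbitrary targets}

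\begin{proof}[Proof of Theorem \ref{thm:target}]
Apply Proposition \ref{prop:props}(3) with the objects of $\bA$ as colors. We obtain a prop $M$ and a morphism $r:\iota M\to\bA$ which is an equivalence on all hom-objects with non-empty source. Its restriction to the non-empty words is an equivalence.

Let $\E=\widehat M$. Let $\E_0$ consist of the cofibrant presheaves which are weakly equivalent to a presheaf represented by a non-empty word. This subcategory is closed under binary tensor products and under weak equivalences in $\E^c$.

The Yoneda embedding $\iota M\to\bE$ is fully faithful and symmetric monoidal. By Theorem \ref{thm:rezk}, the space $\N w\Fun([n],(\E_0)^P)$ is therefore the union of those components of $\Map(\iota P,(\iota M)^{[n]})$ in which the colors of $P$ are sent to strings of non-empty words.

Let $X$ be a family of such strings. By (A4), the functor $((\iota M)^{[n]},X)\to(\bA^{[n]},rX)$ induces an equivalence on $U$. By Proposition \ref{prop:props}(1), it induces an equivalence on the spaces of coherent $P$-algebra structures. The space of these families $X$ is itself equivalent to the space of families of objects of $\bA^{[n]}$. Hence $\N w\Fun([n],(\E_0)^P)\simeq\Map(\iota P,\bA^{[n]})$, naturally in $[n]$.
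\end{proof}

\section{Symmetric and orthogonal spectra}

In this section, a spectrum is a symmetric or an orthogonal spectrum, and the model structure is the stable, the positive or the flat one. In each case, a cofibrant spectrum is a retract of a cell complex in which every cell is generated in a single level.

\begin{prop}\label{prop:nil}
Let $X$ be a cofibrant spectrum with a map $\Delta:X\to X\wedge X$. Suppose that $H=H_*(X;\Q)$ is finite-dimensional and concentrated in degree $0$, and that $\Delta$ makes $H$ the coalgebra dual to a unital associative algebra $\Lambda$. Let $\mathfrak j\subset\Lambda$ be the intersection of the kernels of all algebra morphisms $\Lambda\to\Q$. Then $\mathfrak j$ is nilpotent.
\end{prop}

\begin{proof}
In level zero, $\Delta$ is a map of pointed spaces $X_0\to X_0\wedge X_0$. So the class $g\in H$ of a point of $X_0$ satisfies $\Delta g=g'\otimes g''$ for some $g',g''\in H$. If $g\neq0$, the counit axiom shows that $g'$ and $g''$ are non-zero multiples of $g$. Then $g$ is a multiple of a group-like element, that is, of an algebra morphism $\Lambda\to\Q$. Hence the image of $\widetilde H_0(X_0;\Q)$ in $H$ vanishes on $\mathfrak j$.

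The map $\Sigma^\infty X_0\to X$ is a cofibration. Indeed, for a cell complex it is the inclusion of the cells of level zero, and the general case follows by retracts. Let $q:X\to Y$ be its cofiber. Then $Y$ is cofibrant, and the kernel of $q_*$ on $H$ vanishes on $\mathfrak j$. Moreover $Y_0$ is a point, so $Y^{\wedge m}$ is trivial in all levels less than $m$.

Since $H$ is finite-dimensional, there is a map from a finite cell spectrum $K$ to $X$ which is onto $H$ in rational homology. Let $m\ge2$ exceed the levels of all cells of $K$. Every map $K\to Y^{\wedge m}$ is then constant. This applies to the composite
\[
K\to X\stackrel{\Delta^{(m)}}{\longrightarrow}X^{\wedge m}\stackrel{q^{\wedge m}}{\longrightarrow}Y^{\wedge m},
\]
where $\Delta^{(m)}$ is an iterate of $\Delta$. By the K\"unneth formula, $q_*^{\otimes m}\Delta^{(m)}h=0$ for all $h\in H$. So $\Delta^{(m)}h$ is a sum of tensors which each have a factor in $\ker q_*$, and it vanishes on $\mathfrak j^{\otimes m}$. This says that every $h\in H$ vanishes on $\mathfrak j^m$. Hence $\mathfrak j^m=0$.
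\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
For $\Lambda=\Q[\mathbb Z/3]\cong\Q\times\Q(e^{2\pi i/3})$, the ideal $\mathfrak j$ is the second factor, which is not nilpotent. This proves the first assertion.

The spherical group ring $\mathbb S[\mathbb Z/3]$ is a commutative ring spectrum whose underlying spectrum is finite. Its dual is therefore an $E_\infty$-coalgebra, and hence an $E_n$-coalgebra for every $n$. Its rational homology is the coalgebra dual to $\Q[\mathbb Z/3]$. A strict model over an $E_n$-operad would have a binary cooperation, which contradicts the first assertion.
\end{proof}

\section{Afterword}

Let $P$ be a cofibrant prop with non-empty inputs, and let $X$ be a family of cofibrant objects in a fibrant monoidal model category $\E$. Theorem \ref{thm:rezk} and Corollary \ref{cor:moduli} give a homotopy fiber sequence
\[
\Mor(P^\bullet,\End_X)\longrightarrow\N w(\E^c)^P\longrightarrow\N w(\E^c)^{\Sigma}.
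\]
This is the description of moduli spaces announced in the afterword of \cite{Y1}, now over any ring and in $S$-modules.

Among fibrant monoidal model categories, the classifying space depends only on $\iota P$ and $\bE$. It is not invariant under all monoidal Quillen equivalences. Mandell and May constructed a symmetric monoidal Quillen equivalence from orthogonal spectra to $S$-modules \cite{MM}. By Corollary \ref{cor:coalg} and Theorem \ref{thm:diagram}, the induced map of classifying spaces of $A_\infty$-coalgebras is not surjective on components.

The subcategory $\E_0$ of Theorem \ref{thm:target} is not a model category. We do not know whether every presentably symmetric monoidal $\infty$-category is presented by a fibrant monoidal model category.

\begin{thebibliography}{99}

\bibitem{BS} S. Barkan, J. Steinebrunner, \emph{The equifibered approach to $\infty$-properads}, arXiv:2211.02576.

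\bibitem{CH} H. Chu, P. Hackney, \emph{On rectification and enrichment of infinity properads}, J. Lond. Math. Soc. 105 (2022).

\bibitem{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Univ. Press, 2019.

\bibitem{DK} W. G. Dwyer, D. M. Kan, \emph{Function complexes in homotopical algebra}, Topology 19 (1980).

\bibitem{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell, J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem{Fre} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010).

\bibitem{GH} D. Gepner, R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{Hau} R. Haugseng, \emph{Algebras for enriched $\infty$-operads}, arXiv:1909.00042.

\bibitem{Hin} V. Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

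\bibitem{HLV} E. Hoffbeck, J. Leray, B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem{IK} G. B. Im, G. M. Kelly, \emph{A universal property of the convolution monoidal structure}, J. Pure Appl. Algebra 43 (1986).

\bibitem{JS} A. Joyal, R. Street, \emph{The geometry of tensor calculus I}, Adv. Math. 88 (1991).

\bibitem{LL} B. Le Grignou, D. Lejay, \emph{Homotopy theory of linear coalgebras}, arXiv:1803.01376.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{MM} M. A. Mandell, J. P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. 159 (2002).

\bibitem{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

\bibitem{NS} T. Nikolaus, P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{PS} M. P\'eroux, B. Shipley, \emph{Coalgebras in symmetric monoidal categories of spectra}, Homology Homotopy Appl. 21 (2019).

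\bibitem{PRY} D. Petersen, V. Roca i Lucio, S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem{Rez} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{Wal} F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.

\bibitem{WY1} D. White, D. Yau, \emph{Bousfield localization and algebras over colored operads}, Appl. Categ. Structures 26 (2018).

\bibitem{WY2} D. White, D. Yau, \emph{Smith ideals of operadic algebras in monoidal model categories}, Algebr. Geom. Topol. 24 (2024).

\bibitem{Y1} S. Yalin, \emph{Classifying spaces of algebras over a prop}, arXiv:1207.2964.

\bibitem{Y2} S. Yalin, \emph{Simplicial localization of homotopy algebras over a prop}, arXiv:1307.4840.

\bibitem{Y3} S. Yalin, \emph{Function spaces and classifying spaces of algebras over a prop}, Algebr. Geom. Topol. 16 (2016).

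\end{thebibliography}

\end{document}
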